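\documentclass[11pt,a4paper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{palatino}
\usepackage{enumitem}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\setlist{nolistsep}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{ex}{Example}
\newtheorem{remark}{Remark}

\newcommand{\prefs}[1]{\mathcal{P}_{#1}}
\newcommand{\titleref}[1]{\texorpdfstring{\ref{#1}}{\ref*{#1}}}

\title{A Short Proof of the Minimal-Blacklists Theorem \\ for Stable Matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\citet{G14} has proved that in a market of $n$ women and $n$ men, the women can turn any perfect matching that is acceptable to the men into the only stable matching, while declaring very few men unacceptable. Their blacklists are pairwise disjoint, the number $n_b$ of nonempty ones is at most $n/2$, and together they contain at most $n-n_b$ men. The proof repeatedly modifies a run of the Gale-Shapley algorithm, and finds the women's lists in $O(n^3)$ time in the worst case.

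We prove the full theorem in under a page, starting from the definition of stability. One pass over the women sorts the intended couples into queues, from which all preference lists are read off. The construction takes $O(n^2)$ time on every input, which is optimal. It also gives short proofs that the bounds are tight and that they extend to partial matchings.
\end{abstract}

\noindent
\textbf{Keywords}: Stable Matching; Uniqueness; Manipulation; Blacklist; Suitor

\section{Introduction}

\citet{GS62} have shown that every two-sided market of women $W$ and men $M$ has a stable matching, and that their algorithm, with the men proposing, finds the stable matching that is best for all men. The women can respond by misreporting their preferences. As \citet{GS85} have observed, they obtain their own best stable matching if each of them cuts her list just after her partner in it. This may require each of $n$ women to \emph{blacklist}, i.e.\ to declare unacceptable, $n-1$ men. \citet{GI89} asked what can be done by reordering the lists as well, and \citet{G14} answered that fewer than $n$ blacklist entries in total always suffice.

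In Section~\ref{blacklists}, we give a new proof of Gonczarowski's theorem, with a better running time. In brief, the result is the following.

\begin{thm}[Short form of Theorem~\ref{main}]\label{intro}\leavevmode
\begin{enumerate}
\item If $|W|=|M|=n\ge1$, then the women can make any perfect matching that is acceptable to the men the only stable one, with at most $n/2$ nonempty blacklists and at most $n-1$ blacklist entries overall.
\item Lists that do so can be found in $O(n^2)$ time.
\end{enumerate}
\end{thm}

The original proof works forward, from an outcome of the Gale-Shapley algorithm toward the target matching. It develops a calculus of rejection cycles, splices such cycles into one another, and compares differently timed runs of the algorithm using a theorem of \citet{DF81}. Its main induction carries eight invariants. The resulting algorithm takes $O(n^3)$ time in the worst case, $O(n^2\log n)$ on average, and $O(n^2)$ in the best case. We know of no other proof in the literature.

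Our proof looks only at the target matching. Call a man a \emph{suitor} of a woman if he prefers her to his intended partner. We sort the intended couples into queues so that each woman either has a suitor ahead of her, or heads a queue that holds all of her suitors. Only women of the second kind blacklist anyone. The bounds hold because the queues are disjoint, and every other matching is ruled out by exhibiting a blocking pair. The proof makes no use of the Gale-Shapley algorithm, of rotations, or of any earlier theorem on stable matchings.

All proofs appear in full in the appendix. That of the main theorem is Appendix~\ref{proof-main}, which relies only on the definitions in Section~\ref{model}.

\section{Additional Related Work}

The work closest to ours in method is that of \citet{KM09}, who determine when the women can obtain a given matching from the Gale-Shapley algorithm with no blacklists at all. Their criterion is a reachability condition in a \emph{suitor graph}; when it holds, they read the women's lists off a spanning tree in $O(n^2)$ time. \citet{SDT21} adapt this graph to manipulation by a subset of the women. The suitor relation, and the idea of having each woman favour a suitor in an acyclic pattern, are thus due to Kobayashi and Matsui. Their criterion does not bound the blacklists that are needed when it fails. What we add is that no analysis of reachability is required for this purpose: any greedy, maximal choice of such a pattern already meets all of Gonczarowski's bounds.

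\citet{BBHN21} use rotations and minimum-weight arborescences to find the fewest pairs whose deletion makes a given matching uniquely stable. In that problem the rankings are fixed, whereas here the women choose theirs. \citet{NNV20} use rotations to study how many women must act strategically in order to force the women's best stable matching, and show that this number ranges from $0$ to $\lfloor n/2\rfloor$.

Our remaining tools are familiar. Merging queues is a form of the greedy growth of a forest, as in \citet{K56}. Establishing uniqueness one couple after another is in the spirit of \citet{E00}, although our profiles need not satisfy his condition. The proof of tightness uses a rotation \citep[see][]{GI89}, in the form that \citet{EE08} call a stable improvement cycle.

\section{Model and Preliminaries}\label{model}

We work in the model of \citet{G14}, with disjoint finite sets $W$ of women and $M$ of men.

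\begin{defn}[Preference Lists; Blacklists]
A participant's \emph{preference list} is a strict ranking of some members of the other side. The members left out form that participant's \emph{blacklist}. A \emph{profile} $\prefs{W}$ (resp.\ $\prefs{M}$) consists of one list per woman (resp.\ per man).
\end{defn}

\begin{defn}[Matchings; Stability]
A \emph{matching} $\mu$ is a set of disjoint woman--man pairs, called its \emph{couples}; we write $\mu(p)$ for the partner of $p$.
\begin{enumerate}
\item $\mu$ is \emph{perfect} if everyone has a partner.
\item $\mu$ is \emph{$M$-rational} if the partner of each matched man is on his list. \emph{$W$-rationality} is defined symmetrically.
\item A pair $(w,m)$ \emph{blocks} $\mu$ if $w$ and $m$ are on each other's lists, and each of them is unmatched or prefers the other to their own partner.
\item $\mu$ is \emph{stable} if it is $M$-rational and $W$-rational, and no pair blocks it.
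\end{enumerate}
\end{defn}

\begin{defn}[Suitor]
Fix $\prefs{M}$ and an $M$-rational target matching $\mu$. A man $m$ is a \emph{suitor} of a woman $w$ if $w$ is on his list, and he either prefers $w$ to $\mu(m)$ or is unmatched in $\mu$.
\end{defn}

Suitors are always taken with respect to the target $\mu$, and do not depend on the women's lists. Note that $\mu(w)$ is not a suitor of $w$.

\section{Blacklists}\label{blacklists}

\subsection{Perfect Matchings}

The following is Theorem~4 of \citet{G14}, with a single time bound that implies the three bounds given there.

\begin{thm}[Minimal Blacklists]\label{main}
Suppose that $|W|=|M|=n$. Given any profile $\prefs{M}$ and any $M$-rational perfect matching $\mu$, the women have a profile $\prefs{W}$ with the following properties.
\begin{enumerate}
\item Under $\prefs{W}$ and $\prefs{M}$, the matching $\mu$ is stable and no other matching is.
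\item No man is blacklisted by two women.
\item The number $n_b$ of women who blacklist someone is at most $\lfloor n/2\rfloor$.
\item The sizes of the women's blacklists sum to at most $n-n_b$.
\end{enumerate}
Such a profile can be computed in $O(n^2)$ time in the worst case.
\end{thm}

\begin{remark}
The women's lists have at least $n^2-n$ entries in total, so the time bound is optimal for algorithms that write them out. The lists that we construct are also nearly identical: each is obtained from one common ranking of $M$ by moving the woman's partner to the top and deleting her blacklist.
\end{remark}

The bounds of Theorem~\ref{main} cannot be improved. This is Theorem~5 of \citet{G14}, of which we also give a short proof.

\begin{thm}[Tightness]\label{tight}
Suppose that $|W|=|M|=n$, and let $l_1,\ldots,l_{n_b}$ be positive integers whose sum is at most $n-n_b$. For some profile $\prefs{M}$ without blacklists and some perfect matching $\mu$, the following hold.
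\begin{enumerate}
\item The women can make $\mu$ the only stable matching with exactly $n_b$ nonempty blacklists, which are pairwise disjoint and have sizes $l_1,\ldots,l_{n_b}$.
\item Whenever the women's lists make $\mu$ the only stable matching, or merely the stable matching that is best for all men, some $n_b$ distinct women have blacklists of sizes at least $l_1,\ldots,l_{n_b}$, respectively.
\end{enumerate}
\end{thm}

\subsubsection{Proof Outline of Theorem~\titleref{main}}

Once every woman ranks her intended partner first, a stable matching can differ from $\mu$ only by matching women with their suitors. A woman can prevent this by blacklisting all of her suitors. She can also prevent it at no cost if one of them is already known to stay with his intended partner: she ranks him above the men still in doubt, and he then blocks any match of hers with a suitor among them. To let as many women as we need use the second method, we start with one queue per couple, and let each woman in turn move her queue behind that of a suitor. A woman who cannot do so has all of her suitors behind her in her own queue, and she blacklists them.

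\begin{ex}[Two Queues]
Let $\mu$ match the women $A,B,C,D,E$ with the men $a,b,c,d,e$, respectively, and let the men's lists begin as follows:
\[
a: B,A \qquad b: A,C,B \qquad c: A,C \qquad d: E,C,D \qquad e: D,E.
\]
Take the women in the order $E,D,C,B,A$. First, $E$ moves behind her suitor $d$. The only suitor of $D$ is now in her queue, so she stays. Next, $C$ moves behind $b$, and $B$ moves the resulting queue behind $a$. Both suitors of $A$ are now in her queue, so she stays. The final queues are $(Aa,Bb,Cc)$ and $(Dd,Ee)$, and the women's lists are
\[
A: a,d,e \qquad B: b,a,c,d,e \qquad C: c,a,b,d,e \qquad D: d,a,b,c \qquad E: e,a,b,c,d.
\]
The nonempty blacklists are $\{b,c\}$ and $\{e\}$, so both bounds of Theorem~\ref{main} are attained.
\end{ex}

\subsection{Partial Matchings}

With one additional queue, which holds the unmatched men, the same argument covers markets and matchings of any size. We thus recover Theorem~6 of \citet{G14}, with the best-case running time given there now holding on all inputs.

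\begin{thm}[Minimal Blacklists for a Partial Matching]\label{partial}
Let $W$ and $M$ have any sizes, fix $\prefs{M}$, and let $\mu$ be an $M$-rational matching with $n_\mu$ couples. Write $W_\mu$ and $M_\mu$ for the women and men that it matches, and $n_h$ for the number of women of $W_\mu$ who are on the list of some man outside $M_\mu$. The women have a profile $\prefs{W}$ with the following properties.
\begin{enumerate}
\item Under $\prefs{W}$ and $\prefs{M}$, the matching $\mu$ is stable and no other matching is.
\item The blacklists of the women of $W_\mu$ are pairwise disjoint subsets of $M_\mu$.
\item The number $n_b$ of these blacklists that are nonempty is at most $\lfloor (n_\mu-n_h)/2\rfloor$.
\item Their sizes sum to at most $n_\mu-n_h-n_b$.
\end{enumerate}
Such a profile can be computed in $O(|W|\cdot|M|)$ time in the worst case.
\end{thm}

\clearpage
\appendix
\section{Proofs}

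\subsection{Proof of Theorem~\titleref{main}}\label{proof-main}

\paragraph{The queues.}
Place each couple of $\mu$ in a queue of its own, and give each woman one turn, in any order. If on her turn she has a suitor in another queue, pick one such suitor and attach her whole queue to the back of his. Otherwise, move nothing and call her a \emph{leader}.

Queues are never split or reordered. Moreover, a woman heads her queue as long as she has not moved it herself: inductively, each move is made by the head of the queue that moves, so no other woman stops being a head. Hence, after the last turn:
\begin{enumerate}[label=(\alph*)]
\item every leader heads a queue that contains all of her suitors;
\item every other woman has a suitor ahead of her in her queue.
\end{enumerate}

\paragraph{The lists.}
Number the couples $(w_1,m_1),\ldots,(w_n,m_n)$ one queue after another, each from front to back. Every leader blacklists her suitors, and the other women blacklist nobody. Each $w_j$ ranks $m_j$ first, followed by the other men whom she does not blacklist, in increasing order of index.

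\paragraph{Uniqueness (Part 1).}
The matching $\mu$ is stable, since it is $M$-rational and gives every woman her first choice. Let $\nu$ be any stable matching. It matches each $m_i$ with $w_i$ or with a woman whom he prefers to $w_i$, since otherwise $(w_i,m_i)$ would block it. Thus $\nu$ is perfect, and it matches each $w_j$ with $m_j$ or with one of her suitors.

Suppose that $\nu\ne\mu$, let $j$ be least with $\nu(w_j)\ne m_j$, and write $\nu(w_j)=m_k$. Then $k>j$, because $m_1,\ldots,m_{j-1}$ are matched with $w_1,\ldots,w_{j-1}$. As $m_k$ is a suitor of $w_j$ and is on her list, she is not a leader. So she blacklists nobody, and by (b) she has a suitor $m_i$ with $i<j$. Now $m_i$ prefers $w_j$ to $w_i=\nu(m_i)$, and $w_j$ prefers $m_i$ to $m_k$ since $i<j<k$. Hence $(w_j,m_i)$ blocks $\nu$, a contradiction.

\paragraph{Counting (Parts 2--4).}
By (a), the blacklists of distinct leaders lie in distinct queues, so they are disjoint. They also omit the partners of all leaders, as the only leader in such a man's queue is his own partner, and he is not her suitor. There are at least $n_b$ leaders, so the sum $s$ of the sizes of the blacklists satisfies $n_b\le s\le n-n_b$. In particular, $n_b\le\lfloor n/2\rfloor$.

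\paragraph{Running time.}
Reading each man's list down to his partner tabulates the suitor relation in $O(n^2)$ time. Store the queues as lists, and label each couple by its queue. A turn inspects at most $n$ men and moves and relabels at most $n$ couples, so it takes $O(n)$ time, as does writing one woman's list. The total is $O(n^2)$.\qed

\subsection{Proofs of Theorems~\titleref{tight} and~\titleref{partial}}

\begin{proof}[Proof of Theorem~\ref{tight}]
Take any perfect matching $\mu$, and choose disjoint groups of its couples, of sizes $l_1+1,\ldots,l_{n_b}+1$. Each man ranks first the women of his group other than his partner (if he has a group), then his partner, and then all remaining women. The suitors of a woman in group $i$ are thus the $l_i$ men of that group other than her partner, and women outside the groups have no suitors.

In the construction of Appendix~\ref{proof-main}, queues merge only within groups. By (b), each final queue is headed by a leader, and so by (a), each group ends up as a single queue. The leader of group $i$ blacklists $l_i$ men, and all other blacklists are empty. This proves Part~1.

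For Part~2, consider lists for the women under which $\mu$ is stable, and suppose that in some group no woman blacklists all of her suitors. It suffices to find a stable matching that some man prefers to $\mu$. For each woman $w$ of this group, let $f(w)$ be the highest suitor on her list. The map $w\mapsto\mu(f(w))$ sends the women of the group to women of the group, so it has a cycle $C$, and $f$ is a bijection from $C$ to $\mu(C)$. Let $\nu$ match each $w\in C$ with $f(w)$, and agree with $\mu$ elsewhere. Then $\nu$ is $M$-rational and $W$-rational, the men of $\mu(C)$ prefer it to $\mu$, and the other men keep their partners. So if $(w,m)$ blocks $\nu$, then $m$ is a suitor of $w$. For $w\in C$ this contradicts the choice of $f(w)$, and for $w\notin C$ the pair blocks $\mu$ as well. Hence $\nu$ is stable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{partial}]
Start with a special queue consisting of the men outside $M_\mu$, followed by the couples of the $n_h$ women of $W_\mu$ who have a suitor among these men. Place each of the other $n_\mu-n_h$ couples in a queue of its own, and give turns, as in Appendix~\ref{proof-main}, to the women of these latter couples only. Then (a) and (b) hold for the women of $W_\mu$. Order all men one queue after another, each from front to back, and define the lists of $W_\mu$ from this order as before. Each woman outside $W_\mu$ blacklists her suitors and ranks the other men arbitrarily.

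The special queue is never attached to another queue and never contains a leader. The leaders' queues therefore consist only of couples from among the other $n_\mu-n_h$, and the same count as before gives Parts~2--4. The table of suitors takes $O(|W|\cdot|M|)$ time to build, and each woman's turn and list take $O(|M|)$ time.

The matching $\mu$ is stable, since the women that it matches get their first choices and the other women blacklist all of their suitors. Let $\nu$ be any stable matching. As before, it matches each $m\in M_\mu$ with $\mu(m)$ or with a woman whose suitor he is. Any other man matched by $\nu$ is also a suitor of his partner in $\nu$. Hence $\nu$ matches no woman outside $W_\mu$. As $|W_\mu|=|M_\mu|$, it matches exactly $W_\mu$ and $M_\mu$.

Suppose that $\nu\ne\mu$, and let $(w,\mu(w))$ be the earliest couple of $\mu$ that is not in $\nu$. Then $\nu(w)$ is a suitor of $w$ who is on her list, so she is not a leader. Also, $\nu(w)$ comes after $\mu(w)$ in the order, because his own couple in $\mu$ is not in $\nu$ either. By (b), $w$ has a suitor $m$ who comes before $\mu(w)$, and whom she therefore prefers to $\nu(w)$. This man is either unmatched in both $\mu$ and $\nu$, or has the same partner in both. Hence $(w,m)$ blocks $\nu$, a contradiction.
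\end{proof}

\end{document}
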